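\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{notat}{Notation}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
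\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}

\title{Serre's uniformity problem for K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the weak Bombieri--Lang conjecture, proofs of which have recently been announced, implies a uniform open image theorem for K3 surfaces. If $X$ is a K3 surface over a number field of degree $d$, then the index of its adelic Galois image in the integral points of the Mumford--Tate group is bounded in terms of $d$ alone, unless that group is of one of two explicit types. For these two types, we obtain a uniform big image result at the unramified primes of good reduction.
\end{abstract}

\maketitle

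\section{Introduction}

Let $K\subset\C$ be a number field, with absolute Galois group $G_K$. Serre~\cite{serre} proved that the mod $p$ representation of an elliptic curve over $K$ without complex multiplication is surjective for all large $p$, and asked whether ``large'' can be made independent of the curve. Until recently, the answer was only known for special families. Over $\Q$, for instance, Lemos~\cite{lemos} treated the curves whose image modulo some auxiliary prime normalises a split Cartan subgroup, and he obtained similar results for quadratic $\Q$-curves.

The general case is now known to follow from the weak Bombieri--Lang conjecture:
\begin{itemize}
\item[(BL)] \emph{The rational points of a positive-dimensional variety of general type over a number field are not Zariski dense.}
\end{itemize}

\begin{thm}[Turcas~{\cite[Corollary~1.6]{turcas}}]\label{turcas}
Assume \textup{(BL)}. The adelic Galois image of an elliptic curve over $K$ without complex multiplication has index in $\GL_2(\hat\Z)$ bounded in terms of $[K:\Q]$.
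\end{thm}

Proofs of (BL) were announced in December 2026 by Alp\"oge and a collaborator (see~\cite[\S1.4]{turcas}) and by OpenAI~\cite{openai}. The first announcement also includes an explicit bound in Serre's problem. According to~\cite[\S1]{bmv}, the Lean formalisations of both works have been validated by Sutherland. We have not examined these proofs, so we keep (BL) as a stated hypothesis. It is the only hypothesis of this paper.

Our aim is to go beyond elliptic curves. Let $X$ be a K3 surface over $K$, and let $T$ be its transcendental lattice, the orthogonal complement of $\NS(X_\C)$ in $H^2(X(\C),\Z(1))$. \'Etale cohomology provides a representation
\[
\rho_X:G_K\rightarrow\Aut(T\otimes\hat\Z),
\]
whose $p$-adic component we denote by $\rho_{X,p}$. Let $H\subset\SO(T_\Q)$ be the Mumford--Tate group of $T$. We write $H(\Z_p)$ for the stabiliser of $T\otimes\Z_p$ in $H(\Q_p)$, and $H(\hat\Z)$ for the product of these groups. The Mumford--Tate conjecture for $X$ is due to Tankeev~\cite{tankeev} and Andr\'e~\cite{andre1}, and it has the following adelic refinement.

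\begin{thm}[Cadoret--Moonen~\cite{cm}]\label{cm}
The group $\rho_X(G_K)\cap H(\hat\Z)$ is open in $H(\hat\Z)$.
\end{thm}

The uniformity problem for K3 surfaces asks for a bound on the index that does not depend on $X$. For a fixed prime $p$ and a fixed one-parameter family, Cadoret and Tamagawa~\cite{ct} proved a uniform $p$-adic open image theorem. Here we let $p$ vary, and we let $X$ range over all the $19$-dimensional moduli spaces at once.

By a theorem of Zarhin~\cite{zarhin1}, the Hodge endomorphisms of $T_\Q$ form a field $E$, which is totally real or CM. Set $m:=\dim_ET_\Q$. We call $X$ \emph{exceptional} if
\begin{itemize}
\item $E$ is totally real and $m=5$, or
\item $E$ is a CM field and $m$ is odd and at least $3$.
\end{itemize}
Our main result is the following.

\begin{thm}\label{main}
Assume \textup{(BL)}. For every $d\geq1$, there exists a constant $C_d$ with the following property. If $X$ is a non-exceptional K3 surface over a number field $K$ of degree at most $d$, then
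\[
[H(\hat\Z):\rho_X(G_K)\cap H(\hat\Z)]\leq C_d,
\]
and $\rho_{X,p}(G_K)$ contains the commutator subgroup of $H(\Z_p)$ for every prime $p>C_d$.
\end{thm}

If $r$ is the geometric Picard number of $X$, then $22-r=m[E:\Q]$. The hypothesis can therefore often be read off from $r$.

\begin{corol}
Assume \textup{(BL)}. The conclusion of Theorem~\ref{main} holds for every K3 surface with
\[
r\in\{1,3,5,6,9,11,13,14,15,18,19,20\}.
\]
It also holds, with $H=\SO(T_\Q)$, whenever $E=\Q$ and $r\neq17$.
\end{corol}

Serre's original problem is contained in the case $r=19$, through the Kummer surface of the square of an elliptic curve. The case $r=18$ contains the Frey--Mazur conjecture for geometrically non-isogenous curves without complex multiplication, through the Kummer surface of their product.

At the good primes, no restriction on the surface is needed.

\begin{thm}\label{good}
Assume \textup{(BL)}. For every $d\geq1$, there exists a constant $C_d$ with the following property. Let $X$ be any K3 surface over a number field $K$ of degree at most $d$. Let $p>C_d$ be a prime unramified in $K$ such that $X$ has good reduction at all places above $p$. Then $\rho_{X,p}(G_K)$ contains the commutator subgroup of $H(\Z_p)$.
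\end{thm}

The proofs have two parts. In the first, we use (BL) to show that only finitely many endomorphism rings occur for abelian varieties of bounded dimension over fields of bounded degree. This is Coleman's conjecture, and it is the only consequence of (BL) that the rest of the paper uses. The idea of counting isogenous polarised varieties on a fixed Siegel modular variety is that of Turcas, and we combine it with the classical argument of Tate~\cite{tate} and Zarhin~\cite{zarhin2}. Coleman's conjecture then controls the \emph{algebra} spanned by the Galois image of an abelian variety. Implications of this kind were found by R\'emond~\cite{remond} and by Orr, Skorobogatov and Zarhin~\cite{osz}. The latter also deduced from Coleman's conjecture that the N\'eron--Severi lattices and Brauer groups of K3 surfaces are uniformly bounded.

The second part, which is the main point of the paper, passes from the algebra to the group. For a general abelian variety, the algebra is too coarse an invariant, since it does not distinguish between absolutely irreducible subgroups. For Kuga--Satake varieties it is almost always enough, because of the following fact and its unitary analogue.

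\begin{prop}\label{clifford}
Let $V$ be a non-degenerate complex quadratic space of dimension $m\geq3$. Let $\fs\subset\fso(V)$ be a Lie subalgebra that generates the even Clifford algebra $\Cl^+(V)$. Then either $\fs=\fso(V)$, or $m=5$ and $\fs\cong\fsl_2$ acts irreducibly on $V$.
\end{prop}

This could be extracted from Dynkin's work on maximal subgroups. We deduce it instead from a construction of Kostant~\cite{kostant} and from Wolf's list of the symmetric spaces that are real cohomology spheres~\cite{wolf}.

Finally, let us say what we do not prove. Our constants are ineffective, and we do not bound the adelic index of exceptional surfaces. For these, $H$ has proper subgroups that endomorphisms of the Kuga--Satake variety cannot detect. When $r=17$, the subgroup in question is the stabiliser of a twisted cubic, familiar from the study of abelian surfaces (see~\cite{lombardo}).

\section{Galois representations of K3 surfaces}\label{review}

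We keep the notation of the introduction. All associative algebras are unital. Zarhin~\cite{zarhin1} showed that $H$ is the identity component of the group of $E$-linear isometries of $T_\Q$. Decomposing $T_\C$ into eigenspaces for $E$, each of dimension $m$, we find two cases.
\begin{itemize}
\item[(R)] If $E$ is totally real, then $m\geq3$ (see~\cite{vg}), $T_\C=\bigoplus_\sigma V_\sigma$ and $H_\C=\prod_\sigma\SO(V_\sigma)$. Here $\sigma$ runs over the embeddings of $E$.
\item[(C)] If $E$ is a CM field, then $T_\C=\bigoplus_\sigma(W_\sigma\oplus W_\sigma^*)$ and $H_\C=\prod_\sigma\GL(W_\sigma)$. Here $\sigma$ runs over a CM type.
\end{itemize}
We write the Lie algebra of $H$ as $\fh=\fg\oplus\fz$, where $\fg$ is semisimple and $\fz$ is the centre.

Let $\xi$ be a primitive ample class on $X_\C$, and let $P\supset T$ be its orthogonal complement in $H^2(X(\C),\Z(1))$. Let $\mathrm{Sh}$ be the Shimura variety of $\GSpin(P_\Q)$ with full level $3$. We use the Kuga--Satake construction in the following form. It holds because the period map is defined over $\Q$, compatibly with the \'etale local systems, and because orientations, level structures and lifts to $\mathrm{Sh}$ are parametrised by finite covers.

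\begin{thm}[\cite{andre1,rizov,mp}]\label{ks}
There is an extension $K'/K$, of degree bounded in terms of $\xi^2$, such that the period point of $X$ lifts to a point of $\mathrm{Sh}(K')$. This point defines an abelian variety $A/K'$ with rational $3$-torsion and with $H^1(A(\C),\Z)=\Cl(P)$. The Hodge structure on $\Cl(P)$ and the action of $G_{K'}$ on $\Cl(P)\otimes\hat\Z$ are given by left multiplication through homomorphisms to $\GSpin(P)$. These lift the Hodge structure on $P$ and the Galois action on $P\otimes\hat\Z$.
\end{thm}

Let $G$ be the preimage of $H$ in $\GSpin(P_\Q)$, which is the Mumford--Tate group of $A$. All endomorphisms of $A_\C$ are defined over $K'$, since the $3$-torsion is. Let $\cA$ be the commutant of $\End(A)$ in $\End(H^1(A(\C),\Z))$. We identify $\Cl(P_\Q)$ with $\bigwedge P_\Q$ as a vector space, and $\fso(P_\Q)$ with $\bigwedge^2P_\Q$, in the usual way.

\begin{lem}\label{algebra}
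\textup{(1)} The group $G_{K'}$ acts through $G(\A_f)$.

\textup{(2)} The algebra $\cA_\Q$ is the subalgebra of $\Cl(P_\Q)$ generated by $\fh$. The simple $\cA_\C$-modules are the products $\bigotimes_\sigma M_\sigma$. Here $M_\sigma$ is a spin or half-spin module of $\fso(V_\sigma)$ in case \textup{(R)}, and is an exterior power of $W_\sigma$, up to a character of $\fz$, in case \textup{(C)}.

\textup{(3)} The subspace $\cA_\Q\subset\bigwedge P_\Q$ is graded, and its part of degree $2$ is $\fh$.
\end{lem}

\begin{proof}
Hodge classes on powers of $X$ are motivated~\cite[\S7]{andre2}. Hence $G_{K'}$ acts through a finite group on the lattice of Hodge classes in each $P^{\otimes i}$. This action is trivial modulo $3$, and so it is trivial. The reductive group $H$ is the stabiliser of all these classes, which proves (1).

By the double centraliser theorem, $\cA_\Q$ is generated by the Lie algebra $\Q\oplus\fh$ of the connected reductive group $G$. In case (R), this gives $\cA_\C=\bigotimes_\sigma\Cl^+(V_\sigma)$. In case (C), we have $\Cl(T_\C)=\End(\bigotimes_\sigma\bigwedge W_\sigma)$. The subspaces $\bigotimes_\sigma\bigwedge^{i_\sigma}W_\sigma$ are irreducible under $\fh$, and $\fz$ acts on them through distinct characters. So $\cA_\C$ is the centraliser of $\fz$ in $\Cl(T_\C)$. Statements (2) and (3) follow from these descriptions.
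\end{proof}

\section{The case of abelian varieties}\label{abelian}

From now on, we assume (BL). It enters through the following statement, in which $\mathsf A_g(n)$ is the moduli space over $\Q(\zeta_n)$ of principally polarised abelian varieties of dimension $g$ with symplectic level $n$ structure.

\begin{thm}[\cite{abr,av,brunebarbe}]\label{count}
Let $n>12g$. The number of points of $\mathsf A_g(n)$ over a number field $L\supset\Q(\zeta_n)$ is bounded in terms of $g$, $n$ and $[L:\Q]$.
\end{thm}

Indeed, Brunebarbe~\cite{brunebarbe} proved that every positive-dimensional subvariety of $\mathsf A_g(n)$ is of general type. For such a variety, the bound follows from (BL) by~\cite[Theorem~1.7]{av} and~\cite{abr}. The deduction is spelled out in~\cite[Lemma~2.2]{turcas} for $g=2$, and it is the same for all $g$.

\begin{prop}\label{coleman}
Fix $g$ and $d$. As $A$ ranges over the abelian varieties of dimension $g$ over number fields of degree at most $d$, the pairs formed by the ring $\End(A_\C)$ and its module $H_1(A(\C),\Z)$ fall into finitely many isomorphism classes.
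\end{prop}

\begin{proof}
The variety $B=(A\times A^\vee)^4$ has a principal polarisation~\cite{zarhin2}. If $e\in R=\End(B_\C)$ is the projector onto a factor $A$, then $\End(A_\C)=\End_R(eR)$ and $H_1(A)=eR\otimes_RH_1(B)$. For a given $R$, the Jordan--Zassenhaus theorem leaves finitely many possibilities for the module $eR$. We may therefore assume that $A$ is principally polarised.

Fix a prime $n>48g$, and let $L$ be obtained by adjoining $A[n]$ to the ground field. Its degree is bounded in terms of $g$ and $d$, and all of $R:=\End(A_\C)$ is defined over it. By Theorem~\ref{count}, we have $\#\mathsf A_{4g}(n)(L)\leq U$ for some $U=U(g,d)$. Let $\dagger$ be the Rosati involution, and put $\|x\|^2=\Tr(xx^\dagger\mid H_1)$. This is a positive definite integral quadratic form on $R$, and $\|xy\|\leq\|x\|\,\|y\|$. Let $M$ be the $5$-adic Tate module of $A$.

\emph{Step 1: short endomorphisms.} For $t\geq1$, let $R_t$ be the intersection of $R$ with the $\Q$-algebra generated by the elements of $R$ of norm at most $t$. This algebra is stable under $\dagger$, hence semisimple. It is spanned by products of at most $4g^2$ of its generators. So $R_t$ has a basis whose norms, and hence whose structure constants, are bounded in terms of $g$ and $t$. By Jordan--Zassenhaus, there are finitely many possibilities for the pair $(R_t,H_1)$ once $g$ and $t$ are fixed. It suffices to prove that $R=R_t$ for some $t$ bounded in terms of $g$ and $d$.

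Let $\mathcal C_t$ be the commutant of $R_t$ in $\End(M)$. The submodule $R_t\otimes\Z_5$ of $\End(M)$ is saturated. By the double centraliser theorem, the map
\[
\End(M)/(R_t\otimes\Z_5)\rightarrow\Hom(\mathcal C_t,\End(M)),\qquad\alpha\mapsto[\,\cdot\,,\alpha],
\]
is injective. Since finitely many pairs occur, there is an integer $k=k(g,t)\geq1$ such that
\begin{equation}\label{approx}
[c,\alpha]\equiv0\pmod{5^{2k}}\ \text{ for all }c\in\mathcal C_t
\quad\Longrightarrow\quad\alpha\in R_t\otimes\Z_5+5\End(M).
\end{equation}
Put $F(t)=\max(t,5^{2Uk}\sqrt{8g})$. We will show that $R_t=R_{F(t)}$ implies $R_t=R$. This is enough, because the chain of saturated subrings $R_1\subset R_{F(1)}\subset R_{F(F(1))}\subset\cdots$ has two equal consecutive terms within $4g^2$ steps.

\emph{Step 2: isogenous varieties.} Suppose that $R_t=R_{F(t)}$, and let $\alpha\in R$. The endomorphism
\[
\beta=\begin{pmatrix}0&\alpha\\-\alpha^\dagger&0\end{pmatrix}
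\]
of $M^2$ is skew for the Weil pairing $\psi$ of $A^2$. Choose $i\in\Z_5$ with $i^2=-1$. On $M^4=M^2\oplus M^2$, use the coordinates $(x,y)=(z_1+iz_2,z_1-iz_2)$. The Weil pairing of $A^4$ becomes $\frac12(\psi(x,y')+\psi(y,x'))$. Hence, for every $a\geq0$, the lattice
\[
\Lambda_a=\{(x,y):x\in5^{-a}M^2,\ y-\beta x\in5^aM^2\}
\]
is self-dual and $G_L$-stable. We have $\Lambda_0=M^4$ and $5^a\Lambda_0\subset\Lambda_a\subset5^{-a}\Lambda_0$. Each $\Lambda_a$ is the Tate module of a principally polarised abelian variety over $L$, related to $A^4$ by a $5$-power isogeny. This variety inherits a level $n$ structure from $A^4$.

Two of the values $0,k,2k,\ldots,Uk$, say $a<b$, give the same point of $\mathsf A_{4g}(n)(L)$. So there is $\gamma\in\mathrm M_4(R[1/5])$ with $\gamma^\dagger\gamma=1$ and $\gamma\Lambda_a=\Lambda_b$. The entries of $5^{a+b}\gamma$ lie in $R$ and have norm at most $5^{a+b}\sqrt{8g}\leq F(t)$. They therefore lie in $R_t$.

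\emph{Step 3: conclusion.} Let $c\in\mathcal C_t$ act diagonally on $M^4$. It commutes with $\gamma$ and satisfies $c\Lambda_a\subset5^{-2a}\Lambda_a$. Hence $c\Lambda_b\subset5^{-2a}\Lambda_b$. Applying this to $(5^{-b}x,5^{-b}\beta x)$, with $x\in M^2$, we get
\[
[c,\beta]\equiv0\pmod{5^{2b-2a}}.
\]
As $b-a\geq k$, the implication~\eqref{approx} applies to $\alpha$. By saturation, $\alpha\in R_t+5R$. So the free $\Z$-module $R/R_t$ is divisible by $5$, and it must be zero.
\end{proof}

For any abelian variety $A$, we write $\cA$ for the commutant of $\End(A_\C)$ in $\End(H^1(A(\C),\Z))$, and we put $\cA_p=\cA\otimes\Z_p$.

\begin{prop}[cf.~\cite{osz,remond}]\label{span}
There is an integer $\Delta=\Delta(g,d)\geq1$ with the following property. Let $A$ be an abelian variety of dimension $g$ over a number field $L$ of degree at most $d$, with all its endomorphisms defined over $L$. Then, for every prime $p$, the $\Z_p$-span of the image of $G_L$ in $\cA_p$ contains $\Delta\cA_p$.
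\end{prop}

\begin{proof}
By duality, we may work with Tate modules. Let $\Lambda$ be the span in question. By Faltings's theorems~\cite{faltings}, $\Lambda\otimes\Q$ is semisimple and equals $\cA_p\otimes\Q$. As a Galois module, it is a direct summand of $\End(V_pA)\cong(V_pA)^{2g}$. Hence there is a variety $B$, isogenous over $L$ to $A^{2g}$, with $T_pB\cong\Lambda\oplus N$ for some $\Lambda$-module $N$. By Faltings again,
\[
\End(B_\C)\otimes\Z_p=\End_\Lambda(\Lambda\oplus N).
\]
For the form $\Tr(xy\mid T_pB)$, the corner $\End_\Lambda(\Lambda)=\Lambda^{\mathrm{op}}$ is an orthogonal direct summand of this ring. So the discriminant of the regular trace form of $\Lambda$ divides the discriminant of $\End(B_\C)$. The latter is non-zero and takes finitely many values, by Proposition~\ref{coleman}. The former is divisible by $[\cA_p:\Lambda]$.
\end{proof}

\section{The case of K3 surfaces}

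\begin{notat}
We fix $d$ and consider K3 surfaces $X$ over number fields $K$ of degree at most $d$. The words \emph{bounded} and \emph{large} refer to constants that depend only on $d$.
\end{notat}

\subsection{Reduction to finitely many groups}

Orr, Skorobogatov and Zarhin~\cite{osz} proved that Coleman's conjecture, which is Proposition~\ref{coleman}, implies Shafarevich's conjecture: the lattices $\NS(X_\C)$ fall into finitely many isometry classes. The Weyl group acts transitively on the chambers of the positive cone, so we can choose $\xi$ in such a way that the pairs $(\NS(X_\C),\xi)$ are finite in number too. Then $T$ has bounded discriminant, and there are finitely many pairs $(P,T)$. Moreover, the field $K'$ of Theorem~\ref{ks} has bounded degree. Put $\cO=E\cap\End(T)$.

\begin{lem}\label{triples}
The triples $(P,T,\cO)$ fall into finitely many isomorphism classes.
\end{lem}

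\begin{proof}
Fix $(P,T)$, and give $\Cl(P)$ the trace form of its regular representation. By Proposition~\ref{coleman}, the discriminant of $\cA$ is bounded. So the orthogonal projector onto $\cA_\Q$ has bounded denominators. The subspaces $\bigwedge^iP_\Q$ are mutually orthogonal. By Lemma~\ref{algebra}(3), this projector therefore restricts to the orthogonal projector from $\fso(P_\Q)$ onto $\fh$.

Let $(h_i)$ and $(h^i)$ be dual bases of $\fh$ for the trace form of $P$. It follows that the Casimir operator $\sum_i\ad(h_i)\ad(h^i)$ on $\End(T_\Q)$ has bounded denominators. It is self-adjoint and semisimple, its eigenvalues belong to a fixed finite set, and its kernel is $\End_\fh(T_\Q)=E$. The orthogonal projector onto $E$ is a fixed polynomial in this operator, so it has bounded denominators as well. As the trace form on $\End(T)$ is unimodular, the image of $\End(T)$ under this projector is the dual lattice of $\cO$. Hence $\cO$ has bounded discriminant, and finitely many orders occur.

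For each order, choose a generator $\theta\in\cO$ of $E$, purely imaginary in case (C). It acts on $T$ as a semisimple operator with prescribed characteristic polynomial, self-adjoint in case (R) and skew-adjoint in case (C). Such operators form a closed orbit of $\mathrm O(T_\C)$. By~\cite[Theorem~6.9]{bhc}, the integral ones form finitely many orbits under $\mathrm O(T)$. The same then holds for the subgroup of finite index formed by the isometries that extend to $P$.
\end{proof}

From now on, we fix the triple $(P,T,\cO)$. This fixes $H$, $G$ and $\cA$. For large $p$, the algebra $\cA/p$ is semisimple, the algebra $\cO/p$ is \'etale, and $H$ and $G$ extend to reductive groups over $\Z_p$.

Let $H^{\mathrm{sc}}$ be the simply connected cover of the derived group of $H$. Let $\cK_p\subset H^{\mathrm{sc}}(\Q_p)$ be the preimage of $H(\Z_p)$, so that $\cK_p=H^{\mathrm{sc}}(\Z_p)$ for large $p$. The commutator map of $H$ lifts to a morphism $H\times H\rightarrow H^{\mathrm{sc}}$. We denote by $\Gamma^\sharp$ the closed subgroup of $\prod_p\cK_p$ generated by the lifted commutators of elements of $\rho_X(G_{K'})$, and by $\Gamma_p^\sharp$ its projection to $\cK_p$.

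\subsection{Lie algebras that generate $\cA$}

\begin{proof}[Proof of Proposition~\ref{clifford}]
The algebra $\fs$ acts irreducibly and with trace zero on each simple $\Cl^+(V)$-module, so it is non-zero and semisimple. This settles $m=3$. If $m=4$ and $\fs\neq\fso(V)$, then $\fs\cong\fsl_2$. Its action on the two half-spin modules would then be through isomorphic representations, so it would not generate $\Cl^+(V)$.

Let $m\geq5$. Since $\fs$ and $\fso(V)$ generate the same algebra, they have the same centraliser in $\Cl(V)\cong\bigwedge V$. In other words,
\begin{equation}\label{sphere}
\textstyle(\bigwedge V)^{\fs}=\bigwedge^0V\oplus\bigwedge^mV.
\end{equation}
A submodule of $V$ of dimension $i$ gives an invariant in $\bigwedge^iV$, so $V$ is irreducible.

Choose a compact form $\fs_0$ of $\fs$ and a Euclidean form $V_0$ of $V$ stable under it. Give $\fs_0$ an invariant scalar product. For $u,v\in V_0$, define $[u,v]\in\fs_0$ by $([u,v],s)=(su,v)$. Together with the action of $\fs_0$, this defines a bracket on $\mathfrak k=\fs_0\oplus V_0$ (cf.~\cite{kostant}). The Jacobi identity holds by equivariance when one of its arguments is in $\fs_0$. For $u,v,w\in V_0$, its failure is measured by the form
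\[
([u,v],[w,z])+([v,w],[u,z])+([w,u],[v,z]),\qquad z\in V_0.
\]
This is an invariant alternating $4$-form, so it vanishes by~\eqref{sphere}.

Thus $\mathfrak k$ is a Lie algebra with trivial centre and an invariant scalar product, and $(\mathfrak k,\fs_0)$ is an irreducible symmetric pair of compact type. Let $Y$ be the associated simply connected symmetric space. Its holonomy representation is that of $\fs_0$ on $V_0$, and its real cohomology is $(\bigwedge V_0)^{\fs_0}$. By~\eqref{sphere}, it is a real cohomology sphere. Wolf~\cite{wolf} proved that the only simply connected compact symmetric spaces with this property are the spheres and $\SU(3)/\SO(3)$. These give the two cases of the statement.
\end{proof}

\begin{prop}\label{lie}
Let $k$ be an algebraically closed field whose characteristic is zero or large. Let $\fs\subsetneq\fg_k$ be a Lie subalgebra such that $\fs$ and $\fz_k$ generate $\cA_k$. Then $X$ is exceptional. Moreover, $\cO$ has an eigenspace $N\subset T_k$ such that, for every $h\in H(k)$ normalising $\fs$:
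\begin{itemize}
\item in case \textup{(R)}, the eigenvalues of $h|_N$ are $a^2,a,1,a^{-1},a^{-2}$ for some $a\in k^\times$;
\item in case \textup{(C)}, we have $\det(h|_N)=z^m$ for some eigenvalue $z$ of $h|_N$.
\end{itemize}
\end{prop}

\begin{proof}
Generation of $\cA_k$ can be tested on words of bounded length. For our fixed triple, the assertion is therefore a first-order statement about $k$. By the Lefschetz principle, it suffices to treat $k=\C$.

The centre $\fz$ acts by scalars on each simple module $\bigotimes_\sigma M_\sigma$ of Lemma~\ref{algebra}. So $\fs$ acts irreducibly and with trace zero on all of them, and it is semisimple. Let $\fs_\sigma$ be its projection to the factor $\fg_\sigma$ of $\fg_\C$ indexed by $\sigma$.

Suppose that a simple ideal of $\fs$ has non-zero image in two different factors $\fg_\sigma$ and $\fg_\tau$. Choose $M_\sigma$ and $M_\tau$ on which it acts non-trivially. If $M$ and $M'$ are non-trivial irreducible modules of a simple Lie algebra, then $M\otimes M'$ is reducible, because $\End(M)$ and $\End(M')$ both contain the trivial and the adjoint module. This contradicts the irreducibility of $\bigotimes_\sigma M_\sigma$. Hence $\fs=\bigoplus_\sigma\fs_\sigma$, and we can pick $\sigma$ with $\fs_\sigma\neq\fg_\sigma$.

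In case (R), the algebra $\fs_\sigma$ generates $\Cl^+(V_\sigma)$. By Proposition~\ref{clifford}, we have $m=5$, and $\fs_\sigma$ is an irreducible $\fsl_2$. Its normaliser in $\SO(V_\sigma)$ is $\PGL_2$, acting on binary quartics. We take $N=V_\sigma$.

In case (C), the algebra $\fs_\sigma$ acts irreducibly on every $\bigwedge^iW_\sigma$. So a Borel subalgebra of $\fs_\sigma$ stabilises only one subspace of $W_\sigma$ of each dimension. Take a principal $\fsl_2$ in $\fs_\sigma$, adapted to this Borel subalgebra, with semisimple element $h_0$. If an eigenspace of $h_0$ had dimension at least $2$, we could add either of two weight lines in it to the sum of the higher eigenspaces, obtaining two stable subspaces of the same dimension. Hence the eigenvalues of $h_0$ are simple. They have the same parity, as $W_\sigma$ is irreducible. So the principal $\fsl_2$ acts irreducibly on $W_\sigma$.

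By a theorem of Dynkin (see~\cite[11.6]{katz}), a proper semisimple subalgebra of $\fsl_m$ containing an irreducible $\fsl_2$ is that $\fsl_2$ itself, $\mathfrak{sp}_m$, $\fso_m$ with $m$ odd, or $G_2$ with $m=7$. The irreducibility of $\bigwedge^2W_\sigma$ leaves only $\fso_m$ with $m\geq3$ odd. Its normaliser in $\GL(W_\sigma)$ is $\C^\times\cdot\SO_m$, and every element of $\SO_m$ has the eigenvalue $1$. We take $N=W_\sigma$.
\end{proof}

\subsection{The case of large primes}

\begin{prop}\label{large}
Let $p$ be large. Then $\Gamma_p^\sharp=\cK_p$, unless $X$ is exceptional and $\cO$ has an eigenspace $N\subset T\otimes\bar\F_p$ on which every element of $G_{K'}$ acts as in Proposition~\ref{lie}.
\end{prop}

\begin{proof}
Let $\bar\Gamma\subset G(\F_p)$ be the image of $G_{K'}$ acting on $H^1(A(\C),\F_p)$. Every subgroup of bounded index in $\bar\Gamma$ spans $\cA/p$, by Proposition~\ref{span} applied over the corresponding extension of $K'$. In particular, $\bar\Gamma$ acts semisimply.

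Let $\bar\Gamma^+$ be the normal subgroup generated by the elements $u$ of order $p$. Let $S\subset G^{\mathrm{der}}_{\F_p}$ be the algebraic group generated by the one-parameter groups $t\mapsto\exp(t\log u)$, and let $\fs$ be its Lie algebra. By Nori's theorem~\cite[Theorem~B]{nori}, $\bar\Gamma^+$ contains all elements of order $p$ of $S(\F_p)$. The group $S$ has the same stable subspaces as $\bar\Gamma^+$, which acts semisimply. So $S$ is reductive, and, being generated by unipotent elements, it is semisimple.

It follows that the image of $\bar\Gamma^+$ has bounded index in the group of $\F_p$-automorphisms of $S$. If $Z_1$ is the centraliser of $S$ in $\bar\Gamma$, then $\bar\Gamma^+Z_1$ therefore has bounded index in $\bar\Gamma$. The group $Z_1$ has no element of order $p$, since such an element would be central in $S$. By Jordan's theorem, it has an abelian subgroup $Z_2$ of bounded index.

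Now $\bar\Gamma^+Z_2$ spans $\cA/p$. So $Z_2$ is central in $\cA/p$, and hence in $G$. Let $Z_3$ be the intersection of $Z_2$ with the identity component of the centre of $G$. It has bounded index in $Z_2$, so $\bar\Gamma^+Z_3$ still spans $\cA/p$. As $p$ is large, $Z_3$ lies in the subalgebra generated by $\fz$. Moreover, $\bar\Gamma^+$ lies in the subalgebra generated by $\fs$. Hence $\fs$ and $\fz$ generate $\cA/p$.

If $\fs\neq\fg_{\F_p}$, we apply Proposition~\ref{lie}, noting that $\bar\Gamma$ normalises $\fs$. Otherwise $S=G^{\mathrm{der}}_{\F_p}$, and $\bar\Gamma$ contains the image of the perfect group $H^{\mathrm{sc}}(\F_p)$. Then $\Gamma_p^\sharp$ surjects onto $H^{\mathrm{sc}}(\F_p)$. For large $p$, no proper closed subgroup of $H^{\mathrm{sc}}(\Z_p)$ does so~\cite[Proposition~2.6]{larsen}.
\end{proof}

\subsection{The case of a fixed prime}

\begin{prop}\label{small}
If $X$ is not exceptional, then $[\cK_p:\Gamma_p^\sharp]$ is bounded in terms of $d$ and $p$.
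\end{prop}

\begin{proof}
For a closed subgroup $\Gamma\subset\cA_p^\times$, write $\Gamma(k)$ for the kernel of reduction modulo $p^k$, and $\Gamma'$ for the closure of the commutator subgroup. Put $D=G^{\mathrm{der}}(\Q_p)\cap\cA_p^\times$. Consider any sequence of non-exceptional surfaces with our fixed triple, and let $\Gamma_i\subset G(\Q_p)\cap\cA_p^\times$ be the images of the corresponding groups $G_{K'}$. Since $H^{\mathrm{sc}}\rightarrow G^{\mathrm{der}}$ is an isogeny, it suffices to find a subsequence along which $\Gamma_i'$ contains a fixed open subgroup of $D$.

Passing to a subsequence, we may assume that, for every $k$, the image of $\Gamma_i$ modulo $p^k$ is eventually constant. These images define a closed subgroup $\Gamma_\infty$ of $G(\Q_p)\cap\cA_p^\times$.

Fix $k$. The index of $\Gamma_i(k)$ in $\Gamma_i$ is bounded independently of $i$. By Proposition~\ref{span}, the span of $\Gamma_i(k)$ contains $p^c\cA_p$, for some $c$ independent of $i$. For large $i$, the groups $\Gamma_i(k)$ and $\Gamma_\infty(k)$ agree modulo $p^{c+1}$. By Nakayama's lemma, the span of $\Gamma_\infty(k)$ contains $p^c\cA_p$ too.

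For large $k$, the group $\Gamma_\infty(k)$ consists of exponentials of elements of the Lie algebra $\mathfrak l$ of $\Gamma_\infty$. Hence $\mathfrak l$ generates $\cA\otimes\Q_p$. The projection of $\mathfrak l$ to $\fg_{\Q_p}$ therefore satisfies the generation hypothesis of Proposition~\ref{lie}, and so it is all of $\fg_{\Q_p}$. It follows that $[\mathfrak l,\mathfrak l]=\fg_{\Q_p}$, and that $\Gamma_\infty'$ contains $D(j)$ for some $j\geq1$.

The pro-$p$ group $D(j)$ is finitely generated, so its Frattini subgroup contains $D(j')$ for some $j'\geq j$. For large $i$, the groups $\Gamma_i'$ and $\Gamma_\infty'$ agree modulo $p^{j'}$, and both lie in $D$. Hence $\Gamma_i'\cap D(j)$ surjects onto $D(j)/D(j')$, and it must equal $D(j)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $X$ be non-exceptional. The image of $\cK_p$ contains the commutator subgroup of $H(\Z_p)$, so the second assertion of the theorem follows from Proposition~\ref{large}. For the first, we combine the different primes and then deal with the abelian quotient.

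\begin{lem}\label{glue}
The index of $\Gamma^\sharp$ in $\prod_p\cK_p$ is bounded.
\end{lem}

\begin{proof}
Choose a bounded $p_0\geq5$ such that $\Gamma_p^\sharp=\cK_p=H^{\mathrm{sc}}(\Z_p)$ for all $p>p_0$. Choose a bounded $p_1\geq p_0$ that exceeds every prime dividing the order of a finite quotient of $\prod_{q\leq p_0}\cK_q$.

Let $p>p_1$. The finite simple quotients of $\cK_p$ are non-abelian groups of Lie type in characteristic $p$. None of them is a composition factor of $\Gamma_q^\sharp$ for $q\neq p$. For $q\leq p_0$, this is because their order is divisible by $p$. For $q>p_0$, it is because simple groups of Lie type in distinct characteristics greater than $3$ are not isomorphic. So $\cK_p$ has no non-trivial quotient in common with the projection of $\Gamma^\sharp$ to $\prod_{q\neq p}\cK_q$. By Goursat's lemma, $\Gamma^\sharp$ contains the factor $\cK_p$.

It remains to bound the index of the projection of $\Gamma^\sharp$ to $\prod_{p\leq p_1}\cK_p$. Fix open pro-$p$ subgroups $U_p\subset\cK_p$. The intersection of this projection with $\prod_{p\leq p_1}U_p$ is the product of its images in the $U_p$. Each of these images has bounded index in $\Gamma_p^\sharp$, and hence in $\cK_p$ by Proposition~\ref{small}.
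\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Omega$ be the image of $\prod_p\cK_p$ in $H(\hat\Z)$. By Lemma~\ref{glue}, the group $\rho_X(G_{K'})$ contains a subgroup of bounded index in $\Omega$.

The Hodge structures of the Kuga--Satake varieties attached to our triple lie in finitely many connected Shimura domains for $G$. Hence the point of $\mathrm{Sh}$ given by Theorem~\ref{ks} lies in the image of one of finitely many connected Shimura varieties $Y$ with group $G$ and level $3$. Each morphism $Y\rightarrow\mathrm{Sh}$ is finite and is defined over a number field $k_Y$. We may fix $Y$. After an extension of $K'$ of bounded degree, we may assume that $K'\supset k_Y$ and that the point lifts to $Y(K')$.

Let $\Pi_0\subset\Pi\subset H(\hat\Z)$ be the geometric and arithmetic monodromy groups of the tautological local system $T\otimes\hat\Z$ on $Y/k_Y$. They do not depend on $X$. The group $\Gamma=\rho_X(G_{K'})$ lies in $\Pi$, and
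\[
[\Pi:\Gamma\Pi_0]\leq[K':k_Y].
\]
The group $\Pi_0$ is the closure of an arithmetic subgroup of $H(\Q)$. The centre of $H(\mathbb R)$ is compact, so a subgroup of finite index of this arithmetic group comes from $H^{\mathrm{sc}}(\Q)$. Thus $\Pi_0\cap\Omega$ has finite index in $\Pi_0$. It follows that $[\Pi_0:\Gamma\cap\Pi_0]$ is bounded, and so is $[\Pi:\Gamma]$.

Finally, $\Pi$ is open in $H(\hat\Z)$, by Theorem~\ref{cm} applied to any one of the surfaces under consideration. As there are finitely many groups $\Pi$, the index $[H(\hat\Z):\Gamma]$ is bounded.
\end{proof}

\subsection{The exceptional cases}

\begin{proof}[Proof of Theorem~\ref{good}]
Let $p$ be large and as in the statement, and suppose that $\Gamma_p^\sharp\neq\cK_p$. Let $N\subset T\otimes\bar\F_p$ be the eigenspace given by Proposition~\ref{large}. It is the reduction of the eigenspace $\tilde N\subset T\otimes\bar\Q_p$ of some embedding $\sigma:E\rightarrow\bar\Q_p$. Let $\sigma_0:E\rightarrow\bar\Q\subset\C$ be the embedding through which $E$ acts on the line $T^{1,-1}$. Choose $\iota:\bar\Q\rightarrow\bar\Q_p$ with $\iota\sigma_0=\sigma$, and let $v$ be the place of $K$ that it induces.

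Since $X$ has good reduction at $v$, the inertia group at $v$ acts trivially on its $\ell$-adic cohomology for $\ell\neq p$. It therefore acts trivially on the motivated classes that form $E$. So, over a finite unramified extension of $K_v$, the representation $T\otimes\Q_p$ is $E$-linear. It is crystalline, with Hodge--Tate weights in $\{-1,0,1\}$. The de Rham comparison isomorphism respects motivated classes. Hence the Hodge--Tate weights of $\tilde N$ at $\iota$ are the Hodge weights of the $\sigma_0$-eigenspace of $T_\C$. Up to sign, these are $1,0,0,0,-1$ in case (R), and $1,0,\ldots,0$ in case (C).

Let $\omega$ be a fundamental character of tame inertia, of a sufficiently divisible level $f$. The field $K_v$ is unramified over $\Q_p$. By Fontaine--Laffaille theory~\cite[Th\'eor\`eme~5.3]{fl}, every character of inertia in the semisimplification of $N$ has the form
\[
\omega^{n_0+n_1p+\cdots+n_{f-1}p^{f-1}},\qquad n_i\in\{-1,0,1\},
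\]
and these characters are not all trivial, because $\tilde N$ has a non-zero weight. We call the $n_i$ the digits of the character. Note that if $\sum_ic_ip^i\equiv0\pmod{p^f-1}$ with $|c_i|<p-1$ for all $i$, then all the $c_i$ vanish. So any multiplicative relation with bounded exponents between such characters holds digit by digit.

Let $\tau$ be an element of inertia such that $\omega(\tau)$ generates $\F_{p^f}^\times$. There is a bounded $e\geq1$ with $\tau^e\in G_{K'}$. Thus $\tau^e$ acts on $N$ as in Proposition~\ref{lie}.

In case (R), the digit vectors of the five characters are then $2\mathbf n,\mathbf n,0,-\mathbf n,-2\mathbf n$, for some integer vector $\mathbf n$. Since all digits lie in $\{-1,0,1\}$, we get $\mathbf n=0$. So all the characters are trivial, a contradiction.

In case (C), the character $\det\tilde N$ is crystalline, and its Hodge--Tate weights lie in $\{-1,0,1\}$ and are not all zero. Up to sign, they are the digits of $\det N$. On the other hand, $(\det N)^e=\chi^{me}$ for one of the characters $\chi$ occurring in $N$. So the digits of $\det N$ are divisible by $m\geq3$, which is again a contradiction.

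Hence $\Gamma_p^\sharp=\cK_p$, and $\rho_{X,p}(G_K)$ contains the commutator subgroup of $H(\Z_p)$.
\end{proof}

\end{document}
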